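\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\E}{{\mathcal E}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\id}{\mathrm{id}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Completeness of Hopf invariants]{Completeness of Hopf invariants by descent along the path fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{55P62; 55Q25, 55P35.}
\keywords{Hopf invariants, Harrison homology, rational homotopy groups, descent}
\maketitle

We give a short proof of the theorem of Sinha and Walter \cite{SiWa13} that Hopf invariants
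form a complete and irredundant set of rational homotopy periods. For $X$ simply connected of
finite rational type, their theorem says that pulling back to a sphere and integrating defines
an isomorphism of Lie coalgebras
$$\eta : H^{*-1}(\E(A^*(X))) \longrightarrow \Hom(\pi_*(X),\Q),$$
where $\E(A^*(X))$ is the Harrison complex of the polynomial forms on $X$.

The proof is an induction on degree, carried out for all spaces at once. The fiber powers of the
path fibration over $X$ are equivalent to the spaces $(\Omega X)^p$. Their Harrison complexes
resolve that of $X$, for the simple reason that every singular simplex of $X$ lifts to the path
space. Since the path space is contractible, degree $n$ for $X$ involves only degrees below $n$
for the $(\Omega X)^p$. There the theorem is already known, and the resolution turns into the
dual of the nerve of an abelian group. Loop spaces need not be simply connected, so we carry a
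torus factor through the induction. The only substantial algebra is the calculation for a torus.

In particular we never calculate or model the cohomology of a fiber. We use no Postnikov towers,
Sullivan models or higher Eilenberg-MacLane spaces, no Serre or Eilenberg-Moore spectral
sequence, and no structure theorem for Hopf algebras. What we take from the literature is the
PL de Rham theorem, together with elementary homotopy theory and homological algebra.

The first section sets up Hopf invariants and the second proves the theorem. The third shows,
among other things, that the finite type hypothesis cannot be dropped. Alternating loop spaces
with universal covers is an idea of Serre \cite{Serr51}, and the resolution is the usual one from
cohomological descent \cite{Sega68, Deli74}. We discuss these debts, and the earlier proofs, in
the last section.

\section{Hopf invariants from the Harrison complex}

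Spaces are compactly generated, based and path connected, and maps and homotopies are based unless
we say otherwise. Cohomology has rational coefficients. A torus is a product of finitely many circles,
possibly none. An abelian group $M$ has finite rank if $M\otimes\Q$ is finite dimensional.

Let $A^*(X)$ be the commutative differential graded algebra of rational polynomial forms on the
singular simplices of $X$, augmented by restriction to the basepoint. The PL de Rham theorem
\cite[\S 10]{FHT01} states that for any simplicial set, integration is a natural
quasi-isomorphism from polynomial forms to rational cochains, and induces an isomorphism of
cohomology rings.

The results of this section are known. We prove them so that nothing rests on \cite{SiWa13}.

\begin{definition}
Let $A$ be an augmented commutative differential graded algebra over $\Q$, with augmentation ideal
$\bar A$. Its bar complex is $B(A)=\bigoplus_{k\geq 0}(s^{-1}\bar A)^{\otimes k}$. The word
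$[a_1|\cdots|a_k]$ has weight $k$ and degree $\epsilon_k$, where
$\epsilon_i=\sum_{j\leq i}(|a_j|-1)$, and
$$d[a_1|\cdots|a_k]=-\sum_{i\leq k}(-1)^{\epsilon_{i-1}}[\cdots|da_i|\cdots]
-\sum_{i<k}(-1)^{\epsilon_i}[\cdots|a_ia_{i+1}|\cdots].$$
The shuffle product $\mu$ and the deconcatenation coproduct $\Delta$ make $B(A)$ a commutative
differential graded bialgebra. Let $\bar B(A)$ be the part of positive weight. The Harrison
complex is $\E(A)=\bar B(A)/\bar B(A)^2$. Its Lie cobracket $\gamma\mapsto\,]\gamma[$ is induced
by $\Delta-\Delta^{\rm op}$.

We write $\E(X)=\E(A^*(X))$ and, to keep the two gradings aligned,
$$h^n(X)=H^{n-1}(\E(X)),\qquad \pi^n(X)=\Hom(\pi_n(X),\Q).$$
Including the words of weight one gives a natural map $\tilde H^n(X)\to h^n(X)$.
\end{definition}

Sinha and Walter present the same complex by graphs. The translation is in Section~\ref{S:graphs}.

The following splitting is due to Barr \cite{Barr68}. The formula for it is the first
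Eulerian idempotent; see \cite{Hain86} and \cite[\S 4.5]{Loda98}.

\begin{lemma}\label{L:split}
The projection $\bar B(A)\to\E(A)$ has a natural section which is a weight-preserving chain map.
\end{lemma}

\begin{proof}
Write $f*g=\mu(f\otimes g)\Delta$, and let $J$ be the projection of $B(A)$ onto $\bar B(A)$.
For $x\in\bar B(A)$, the finite sum $\id^{*m}(x)=\sum_{j\geq1}\binom mj J^{*j}(x)$ is a polynomial in $m$
without constant term. Its linear coefficient is
$$e(x)=\sum_{j\geq 1}\frac{(-1)^{j-1}}{j}J^{*j}(x).$$
Thus $e$ is a natural weight-preserving chain map, and $e(x)\equiv x$ modulo $\bar B(A)^2$.
Since $B(A)$ is commutative, $\id^{*m}(xy)=\id^{*m}(x)\,\id^{*m}(y)$. For $x,y\in\bar B(A)$ this polynomial is
divisible by $m^2$, so $e(xy)=0$. Hence $e$ factors through the required section.
\end{proof}

The words of weight at most $k$ span a subcomplex of $\E(A)$, and these subcomplexes exhaust
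$\E(A)$. By the lemma, \emph{the $k$th quotient of this weight filtration is a natural retract of
the complex $(s^{-1}\bar A)^{\otimes k}$.}

\begin{corollary}\label{C:weight}
The functor $\E$ has the following properties.
\begin{enumerate}
\item It preserves quasi-isomorphisms. So a map inducing an isomorphism on $H^*$ induces one on
$h^*$, and any augmented commutative model of $X$ computes $h^*(X)$.
\item $h^n(X)=0$ for $n\leq0$.
\item If $n\geq2$ and $\tilde H^i(X)=0$ for $i<n$, then $H^n(X)\to h^n(X)$ is an isomorphism.
\item If $H^1(X)=0$ and $H^i(X)$ is finite dimensional for $i\leq n$, then $h^n(X)$ is finite
dimensional.
\end{enumerate}
\end{corollary}

\begin{proof}
By the K\"unneth theorem, the cohomology of the $k$th quotient is a natural retract of
$(s^{-1}H^*(\bar A))^{\otimes k}$. Induction on $k$ and passage to the union give (1) and (2).
In (3), the quotients with $k\geq2$ have no cohomology below degree $2(n-1)\geq n$. In (4), only
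weights $k<n$ and the groups $H^i(X)$ with $i\leq n$ contribute to degree $n-1$.
\end{proof}

Applying (1) to the projection from a reduced cylinder, we see that homotopic maps induce the same map
on $h^*$.

\begin{lemma}\label{L:torus}
If $T$ is a torus, then $H^1(T)\to h^1(T)$ is an isomorphism and $h^n(T)=0$ for $n\geq2$.
\end{lemma}

\begin{proof}
Let $V=H^1(T)$. Closed forms representing a basis of $V$ define a quasi-isomorphism from the
exterior algebra $\Lambda V$ to $A^*(T)$, so we may work with $\Lambda V$. The cohomology of
$B(\Lambda V)$ is $\Tor^{\Lambda V}(\Q,\Q)$, and it lies in total degree zero. Indeed, when
$\dim V=1$ the whole bar complex lies in degree zero, and the general case follows from the
K\"unneth formula for $\Tor$.

A cocycle of degree zero is a sum of tensors in the $V^{\otimes k}$, each killed by multiplying any two
adjacent factors into $\Lambda^2V$. Such tensors are symmetric, so they are linear combinations of shuffle
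products $[v_1]\cdots[v_k]$. For $k\geq2$ these vanish in $\E(\Lambda V)$. By
Lemma~\ref{L:split} the map $H^*(\bar B(\Lambda V))\to H^*(\E(\Lambda V))$ is onto, so its target
is spanned by $V$. Finally $V$ injects, because $\E(\Lambda V)$ is zero in negative degrees.
\end{proof}

For every $n\geq1$ we now have isomorphisms $h^n(S^n)\cong H^n(S^n)\cong\Q$. Denote the composite
by $\int$. To compute it, one replaces a cocycle by a cohomologous one of weight one and
integrates that form over the sphere.

\begin{definition}[Sinha-Walter]
For $\gamma\in h^n(X)$ and $f:S^n\to X$, the Hopf pairing is
$\langle\gamma,f\rangle=\int f^*\gamma$. The Hopf invariant of $\gamma$ is
$\eta(\gamma)=\langle\gamma,-\rangle$. Classes of different degrees pair to zero.
\end{definition}

If $n\geq2$, or if $n=1$ and $\pi_1(X)$ is abelian, then $\eta(\gamma)$ is additive. To see this, note that any two
elements of $\pi_n(X)$ come from a single map out of $S^n\vee S^n$, respectively out of $S^1\times S^1$.
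On those spaces every class in $h^n$ has weight one, by Corollary~\ref{C:weight}(3) and
Lemma~\ref{L:torus}, and a class of weight one pairs with $f$ by evaluation on $f_*[S^n]$. So in
these cases we have a natural linear map
$$\eta:h^n(X)\to\pi^n(X).$$
By Lemma~\ref{L:torus} it is an isomorphism for every $n$ when $X$ is a torus.

\subsection{Whitehead products}

Let $m,n\geq2$. The Whitehead product of $f\in\pi_m(X)$ and $g\in\pi_n(X)$ is the composite of $f\vee g$ with the
attaching map $\partial(\Delta^m\times\Delta^n)\to S^m\vee S^n$. To agree with \cite{SiWa13}, we
give the source $(-1)^{m-1}$ times its boundary orientation. The Stokes calculation ending the
next proof is the one used in \cite{SiWa13}, where the result of that calculation is credited to Haefliger.

\begin{proposition}\label{P:bracket}
If $\gamma\in h^{m+n-1}(X)$ and $]\gamma[\;=\sum_j\alpha_j\otimes\beta_j$ in
$h^*(X)\otimes h^*(X)$, then
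$$\langle\gamma,[f,g]\rangle=\sum_j\langle\alpha_j,f\rangle\langle\beta_j,g\rangle.$$
\end{proposition}

\begin{proof}
By naturality we may take $X=S^m\vee S^n$, with $f$ and $g$ the inclusions. By
Corollary~\ref{C:weight}(1) we may use forms on the simplicial sets
$\Delta^m/\partial\Delta^m\vee\Delta^n/\partial\Delta^n$ and $\partial(\Delta^m\times\Delta^n)$. Let $x$ and $y$ be
top-degree forms of integral one on the two simplices. Then $x^2=xy=y^2=0$, and $1,x,y$ span a model of $X$. So we
may assume that $\gamma$ is a word in $x$ and $y$.

A word in one letter is pulled back along a retraction which kills $f$ or $g$, so both sides
vanish. The other words of degree $m+n-2$ are $[x|y]$ and $[y|x]$, which agree up to sign in $\E$.
For $\gamma=[x|y]$ the right side is $1$. On $\Delta^m$ write $x=du$. On
$\partial(\Delta^m\times\Delta^n)$ we have $d[u|y]=-[x|y]+(-1)^{m-1}[uy]$. The sign $(-1)^{m-1}$ cancels
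against that of our orientation, and the left side is
\[\int_{\partial(\Delta^m\times\Delta^n)}uy=\int_{\Delta^m\times\Delta^n}xy=1.\qedhere\]
\end{proof}

\section{Descent, and the completeness of Hopf invariants}

\begin{theorem}[{\cite[Theorem 2.10]{SiWa13}}]\label{T:complete}
Let $X$ be simply connected, with $H^i(X)$ finite dimensional for each $i$. Then
$$\eta:H^{*-1}(\E(X))\to\Hom(\pi_*(X),\Q)$$
is an isomorphism. It carries the cobracket to the dual of the Whitehead product.
\end{theorem}

The finiteness hypothesis is left implicit in \cite{SiWa13}. It is a standing assumption of
\cite{SiWa11}, on which that paper builds, and Example~\ref{E:infinite} shows that the theorem is
false without it.

The induction needs two tools. One passes from a space to its loop space, and the other splits a
torus off the loop space.

\subsection{The descent spectral sequence}

Given a map $U\to X$, let $U_p=U\times_X\cdots\times_XU$ with $p+1$ factors. Let
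$\partial_i:U_p\to U_{p-1}$ omit the $i$th factor, for $0\leq i\leq p$, where $U_{-1}=X$.

\begin{proposition}\label{P:descent}
Suppose that every singular simplex of $X$ lifts to $U$, and that every $U_p$ is path connected.
Then there is a convergent spectral sequence, natural in $U\to X$,
$$E_1^{p,q}=h^q(U_p)\ \Longrightarrow\ h^{p+q}(X),\qquad p\geq0,\ q\geq1.$$
Here $d_r$ has bidegree $(r,1-r)$, $d_1=\sum(-1)^i\partial_i^*$, and the edge map
$h^q(X)\to h^q(U)$ is pullback.
\end{proposition}

\begin{proof}
The maps $\delta=\sum(-1)^i\partial_i^*$ make the $\E(U_p)$, for $p\geq0$, the columns of a
bicomplex. Let $D$ be its direct sum total complex, and let $F^p\subset D$ consist of the columns
numbered $p$ and higher. We claim that
\begin{enumerate}
\item[(a)] the mapping cone of the pullback $\E(X)\to D$ has no cohomology;
\item[(b)] $F^p$ has no cohomology in degrees below $p$.
\end{enumerate}
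Granting this, take the spectral sequence of the filtration by the $F^p$. By (b) we have
$H^i(D)=H^i(D/F^p)$ for $p>i+1$, so it converges as that of a finite filtration does. By (a) its
abutment is $h^*(X)$.

Vanishing of cohomology in a given degree passes to retracts, extensions and increasing unions.
By the weight filtration, it is therefore enough to prove (a) and (b) with $\E(-)$ replaced by
$(s^{-1}\bar A^*(-))^{\otimes k}$ for a fixed $k\geq1$. The columns now vanish below degree $-k$,
so the bicomplex is a shifted first-quadrant one. By the de Rham theorem we may then replace
$\bar A^*$ by $\bar C^*$, where $\bar C^j$ consists of the rational functions on singular $j$-simplices
which vanish on the constant simplex at the basepoint. As the $U_p$ are connected, the complexes
$(s^{-1}\bar C^*(U_p))^{\otimes k}$ have no cohomology in negative degrees. This proves (b).

For (a) it suffices that the augmented rows be exact. Choose a lift $\tilde\sigma$ to $U$ of each
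singular simplex $\sigma$ of $X$, lifting the constant simplices at the basepoint to those at the
basepoint. No compatibility with faces of simplices is required. A simplex of $U_p$ is a tuple
$(\sigma_0,\ldots,\sigma_p)$ of lifts of one simplex $\sigma$ of $X$. Put
$$t(\sigma_0,\ldots,\sigma_p)=(\tilde\sigma,\sigma_0,\ldots,\sigma_p),$$
and $t(\sigma)=\tilde\sigma$ when $p=-1$. Then $\partial_0t=\id$ and $\partial_{i+1}t=t\partial_i$.
Let $t^*$ act on every factor of $\bar C^{j_1}(U_p)\otimes\cdots\otimes\bar C^{j_k}(U_p)$ at once, as the
$\partial_i^*$ do. These identities give $t^*\delta+\delta t^*=\id$.
\end{proof}

\subsection{$H$-spaces}

The next lemma is classical. The argument with deck transformations goes back to \cite{Serr51}.

\begin{lemma}\label{L:hspace}
Let $G$ be a connected $H$-space with $\pi_1(G)$ of finite rank. Then there are a torus $T$, a
simply connected space $Y$, and a map $T\times Y\to G$ which induces isomorphisms on $\pi^*$ and
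$H^*$, and hence on $h^*$.
\end{lemma}

\begin{proof}
By CW approximation we may assume that $G$ is a CW complex with a strict unit. Let $c:Y\to G$ be
its universal cover, and let $\ell_1,\ldots,\ell_r$ be loops giving a basis of $\pi_1(G)\otimes\Q$.
The map
$$(S^1)^r\times Y\to G,\qquad (t_1,\ldots,t_r,y)\mapsto\ell_1(t_1)\cdots\ell_r(t_r)\,c(y),$$
with any fixed bracketing, is bijective on higher homotopy groups. On $\pi_1$ it is injective, with torsion
cokernel $\Gamma$. So it is an isomorphism on $\pi^*$, and it lifts to a weak equivalence
to a covering space $G'$ of $G$ with deck group $\Gamma$.

Lifting the free homotopy $(t,g)\mapsto\ell(t)g$ shows that the deck transformation given by a loop
$\ell$ is freely homotopic to the identity. Also, $\Gamma$ is a directed union of finite groups, so taking
$\Gamma$-coinvariants is exact over $\Q$. Since $C_*(G;\Q)=C_*(G';\Q)_\Gamma$, we get
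$H_*(G;\Q)=H_*(G';\Q)_\Gamma=H_*(G';\Q)$.
\end{proof}

\subsection{Completeness}

\begin{proposition}\label{P:induction}
Let $n\geq1$ and $X=T\times Y$, where $T$ is a torus and $Y$ is simply connected with $\pi_i(Y)$ of finite
rank for $i\leq n$. Then $\eta:h^n(X)\to\pi^n(X)$ is an isomorphism.
\end{proposition}

\begin{proof}
Let $PY$ be the space of paths starting at the basepoint, and map $U=T\times PY$ to $X$ by taking endpoints.
Simplices are contractible, so they lift. A point of $U_p$ is a point of $T$ together with paths
$\omega_0,\ldots,\omega_p$ having a common endpoint. The graph with two vertices joined by $p+1$
edges is equivalent to a wedge of $p$ circles. So the loops
$\omega_0\omega_1^{-1},\ldots,\omega_{p-1}\omega_p^{-1}$ give a homotopy equivalence
$$U_p\simeq T\times(\Omega Y)^p.$$
These spaces are connected, and Proposition~\ref{P:descent} applies. We induct on $n$.

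If $n=1$, the only term of total degree one is $E_1^{0,1}$. So restriction
$h^1(X)\to h^1(U)\cong h^1(T)$ is injective. It is onto because $T$ is a retract of $X$. As
$\pi^1(X)=\pi^1(T)$, Lemma~\ref{L:torus} settles this case.

Let $n\geq2$ and $1\leq q<n$. The $H$-space $T\times(\Omega Y)^p$ has homotopy groups of finite
rank through degree $q$. By Lemma~\ref{L:hspace} and the inductive hypothesis, $\eta$ is an isomorphism
$$E_1^{p,q}\cong\pi^q(U_p)=\pi^q(T)\oplus\Hom(M^p,\Q),\qquad M=\pi_q(\Omega Y)=\pi_{q+1}(Y).$$
It commutes with $d_1$ because $\eta$ is natural. The faces $\partial_i$ act as the identity on
$\pi_q(T)$, so the first summand contributes to $E_2$ only when $p=0$. On $M^p$ the two outer faces
drop the first and last coordinate, and the inner faces add adjacent coordinates. These are the
faces of the nerve of $M$. The normalized chain complex of this simplicial abelian group is $M$ in degree one,
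since for $p\geq2$ the tuples having a zero coordinate generate $M^p$. Therefore
$$E_2^{1,q}=\pi^{q+1}(Y)\quad\text{and}\quad E_2^{p,q}=0\ \text{ for }p\geq2\qquad(1\leq q<n).$$
Moreover $E_1^{0,n}=h^n(T)=0$ by Lemma~\ref{L:torus}. So $E_2^{1,n-1}$ is the only term left in
total degree $n$. For $r\geq2$ the differential $d_r$ into it starts in a negative column, and the one out
of it ends in $E_r^{1+r,n-r}=0$. We obtain an isomorphism
$$\theta:h^n(X)\xrightarrow{\ \cong\ }\pi^n(Y)=\pi^n(X),$$
natural for pairs of maps $T'\to T$, $Y'\to Y$ between spaces satisfying our hypotheses.

Naturality forces $\theta$ to be a multiple of $\eta$. The sphere $S^n$, with trivial torus factor, satisfies the
hypotheses, and $h^n(S^n)$ and $\pi^n(S^n)$ are one dimensional. So there is a constant $c_n\neq0$ with
$\theta(\alpha)(\id_{S^n})=c_n\int\alpha$ for all $\alpha\in h^n(S^n)$. Every element of $\pi_n(X)$ is represented by a map
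$f:S^n\to Y\subset X$, and
$$\theta(\gamma)(f)=\theta(f^*\gamma)(\id_{S^n})=c_n\int f^*\gamma=c_n\,\eta(\gamma)(f).$$
Thus $\eta=c_n^{-1}\theta$ is an isomorphism.
\end{proof}

It remains to pass from finite Betti numbers to homotopy groups of finite rank. This is a theorem of
Serre, but the proposition yields it as well.

\begin{proof}[Proof of Theorem~\ref{T:complete}]
Let $n\geq2$, and suppose inductively that $\pi_i(X)$ has finite rank for $i<n$. Given $\varphi\in\pi^n(X)$, form
$X'$ by attaching $(n+1)$-cells to $X$ along the elements of $\ker\varphi$. This leaves the lower
homotopy groups unchanged, and $\pi_n(X')=\pi_n(X)/\ker\varphi$ has rank at most one. By
Proposition~\ref{P:induction}, the functional which $\varphi$ induces on $\pi_n(X')$ is a Hopf invariant.
Restricting to $X$, so is $\varphi$. Hence $\pi^n(X)$ is a quotient of $h^n(X)$, which is finite
dimensional by Corollary~\ref{C:weight}(4).

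So all homotopy groups of $X$ have finite rank, and Proposition~\ref{P:induction} with $T$ a point
shows that $\eta$ is an isomorphism. The statement on cobrackets is Proposition~\ref{P:bracket}.
\end{proof}

\section{Applications and complements}

\subsection{Spheres}

We used $\pi_i(S^n)$ only for $i\leq n$, so Serre's calculation of the rational homotopy groups of
spheres follows without circularity. For $n\geq2$, model $S^n$ by $\Q\oplus\Q x$ with $x^2=0$, and let $w_k$ be the
word $[x|\cdots|x]$ of weight $k$. The differential is zero. If $n$ is odd then $w_1^k=k!\,w_k$, so
only $w_1$ survives in $\E$. If $n$ is even then $w_1^2=0$, $w_1w_{2j}=w_{2j+1}$ and
$w_2w_{2j}=(j+1)w_{2j+2}$, so exactly $w_1$ and $w_2$ survive. These give the degree on $\pi_n(S^n)$
and, up to sign, the classical Hopf invariant on $\pi_{2n-1}(S^n)$.

\subsection{Spaces of infinite type}

\begin{example}\label{E:infinite}
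Let $X$ be a countably infinite wedge of copies of $S^2\vee S^2$. Let $f_i,g_i\in\pi_2(X)$ be the
two spheres of the $i$th copy, and let $r_i$ be the retraction onto that copy. For $a\in\pi_3(X)$ the sum
$\varphi(a)=\sum_i\langle[x|y],r_ia\rangle$ is finite by compactness, so it defines
$\varphi\in\pi^3(X)$. By Proposition~\ref{P:bracket}, the matrix $\varphi([f_i,g_j])$ is the infinite
identity matrix. By the same proposition, the matrix $\langle\gamma,[f_i,g_j]\rangle$ has finite rank for every
$\gamma\in h^3(X)$. So $\eta$ is not onto.
\end{example}

The theorem still determines the homotopy periods of any simply connected space. Replace the space
by a CW complex $X$ with one vertex and no edges. Then $\pi_n(X)$ is the colimit of the $\pi_n(K)$ over
finite subcomplexes $K$, so $\eta$ gives an isomorphism $\varprojlim_K h^n(K)\cong\pi^n(X)$.

\subsection{The graph presentation}\label{S:graphs}

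In \cite{SiWa11, SiWa13}, $\E(A)$ is spanned by trees with oriented edges and vertices labeled
by $s^{-1}\bar A$. Reversing an edge changes the sign. Given this, the remaining (Arnold) relation
can be written
$$(b\leftarrow a\to c)=(a\to b\to c)+(a\to c\to b),$$
with all other edges unchanged. The differential contracts edges and the cobracket cuts them. The
identification with the Harrison complex is established in \cite{SiWa11}, and can be checked as
follows.

Send a tree to the sum, with Koszul signs, of all orderings of its labels in which every edge points
forward. A tree plus the same tree with one edge reversed goes to a shuffle product, and the
displayed relation is respected. A directed path goes to the corresponding word. So we have a
surjection onto $\bar B(A)/\bar B(A)^2$.

It suffices to prove injectivity for distinct formal labels $v_1,\ldots,v_k$. Orient all edges away
from $v_1$ and apply the relation at any fork. This increases the sum of the distances from $v_1$,
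so repeating it ends in a combination of directed paths starting at $v_1$. The corresponding words are
independent modulo shuffles, being dual to the Lie monomials
$[\cdots[v_1,v_{i_2}],\ldots,v_{i_k}]$, which are primitive and so annihilate shuffles. On directed paths,
contracting and cutting edges are the bar operations. Thus Theorem~\ref{T:complete} holds for the graph
presentation too.

\section{Comparison with earlier proofs}

That Harrison homology is dual to rational homotopy goes back to Quillen \cite{Quil69}, who passes
through a chain of equivalences of homotopy categories. The explicit map $\eta$ and its completeness
are due to Sinha and Walter. Wierstra \cite{Wier16} has extended their invariants to maps out of
finite complexes, building on Quillen's models. We know of three more direct routes to
Theorem~\ref{T:complete}.

The proof in \cite{SiWa13} climbs the Postnikov tower. It takes as input the Sullivan model of a
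fibration and the rational cohomology of Eilenberg-MacLane spaces. From two chain homotopies on graph
complexes it derives a long exact sequence for a fibration, which is matched with the homotopy
sequence by means of relative Hopf invariants. None of these steps occurs above. Those chain
homotopies do give explicit cocycles, for homogeneous spaces for instance, which our argument does
not supply.

A second route quotes Sullivan's theorem that the generators of the minimal model are dual to
homotopy \cite{Sull77}, \cite[Theorem 15.11]{FHT01}, and calculates the Harrison homology of a free
algebra. This is brief to state, but the difficulty lies in the quoted theorem, whose proof again
requires models of fibrations and of Eilenberg-MacLane spaces.

A third route, that of Chen and Hain \cite{Chen77, Hain84, Hain86}, is the closest to ours in that it uses loop spaces.
It identifies the cohomology of the bar complex with $H^*(\Omega X)$ as a Hopf algebra, applies
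the Milnor-Moore theorem \cite{MiMo65} that $\pi_*(\Omega X)\otimes\Q$ is the space of primitives in
$H_*(\Omega X;\Q)$, and shows that taking indecomposables commutes with cohomology. We keep only the
splitting behind the last step, Lemma~\ref{L:split}. The two topological theorems are not needed.

All three routes recover the cochains of a fiber from those of the base and total space, which takes a
theorem of Eilenberg-Moore type. We go in the easier direction and recover the base from the fiber
powers, which takes only a choice of lifts. For ordinary cohomology this is the descent spectral
sequence \cite{Sega68, Deli74}, and for the path fibration it is that of Rothenberg and Steenrod
\cite{RoSt65}, whose $E_2$ term can occupy infinitely many columns. Our pattern of induction is the
one by which Serre studied homotopy groups in \cite[Chapter V]{Serr51}. The step we have not seen elsewhere is
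to apply descent to the Harrison complex itself. The inductive hypothesis then makes the relevant
rows additive in the factors of $(\Omega Y)^p$, and a single group remains.

\end{document}
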